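\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Instant chaos in the Hamiltonian Hopf bifurcation with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the compact symmetry groups for which a finite jet forces chaos in the stable case of the Hamiltonian Hopf bifurcation. If the group is transitive on the projectivized critical eigenspace, no finite jet does. For every other group, an open and dense set of families has horseshoes of relative periodic orbits that bifurcate directly from the equilibrium and are forced by a finite jet. Their entropy is at least $c\sqrt\lambda/|\log\lambda|$, where $\lambda$ is the bifurcation parameter. The results hold for the full system, and not only for its normal form. An explicit test on the quartic terms gives the rate $\sqrt\lambda$, and is carried out for $O(2)$ and $SO(3)$.
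\end{abstract}

\section{Introduction}

Consider a symplectic representation $V$ of a compact Lie group $G$ and a family $h_\lambda$ of $G$--invariant Hamiltonians with an equilibrium at the origin. In a {\bfi Hamiltonian Hopf bifurcation}, two pairs of imaginary eigenvalues collide at $\lambda=0$ and leave the imaginary axis for $\lambda>0$. Symmetry can make these eigenvalues multiple: generically, the eigenspace at the collision is an irreducible complex representation $\C^n$ of $G$. The basic problem is to decide, from this representation, what motions the bifurcation creates.

Without symmetry $n=1$, and the normal form is integrable to all orders~\cite{vdM85}. Generic analytic families in the stable case are nevertheless chaotic. This comes from an exponentially small splitting of separatrices, governed by a Stokes constant that no finite jet determines~\cite{GG,BMS}.

With symmetry, the general theory has dealt with regular motions. Van der Meer~\cite{vdM90} found periodic orbits in fixed point subspaces. Chossat, Ortega and Ratiu~\cite{COR} gave finite lower bounds for the number of branches of {\bfi relative periodic orbits (RPOs)}, that is, of orbits that are periodic modulo $G$. Under a dimensional hypothesis they also found families of RPOs with several frequencies.

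We show that the generic picture is chaotic, and we identify the exceptions. We work in the {\bfi stable case}, in which the quartic term of the normal form is positive. Theorem~\ref{main} gives the following dichotomy.
\begin{itemize}
\item If $G$ is not transitive on the projective space of $\C^n$, then an open and dense set of families has a horseshoe for every small $\lambda>0$. The horseshoe is forced by a finite jet, and it contains exponentially many RPOs on a single level of energy and momentum.
\item If $G$ is transitive, then every finite jet is the jet of a family with zero entropy. This is the case only if $n=1$ or if the identity component of $G$ acts, up to scalars, as $SU(n)$ or $Sp(n/2)$.
\end{itemize}
The first alternative includes $O(2)$, all spherical harmonics of $SO(3)$ of positive degree, and all finite groups with $n\geq2$. Chaos at the onset of a symmetric bifurcation is known in particular dissipative examples, and we take the term \emph{instant chaos} from Guckenheimer and Worfolk~\cite{GW}.

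\medskip

The proof has four ingredients:
\begin{description}
\item[(i)] A discrete action for chains of homoclinic orbits. Such chains at a real saddle were studied in~\cite{TS,BR,BB}, and for equal eigenvalues by Bolotin and MacKay~\cite{BM} and by Bolotin and Negrini~\cite{BN}. Our reduction follows the method of~\cite{BN}.
\item[(ii)] A gluing argument that survives the loss of the circle symmetry of the normal form. The chains in our problem are degenerate, and the momentum of the circle can drift, so hyperbolic persistence is not available. We take a global extremum over the phases instead.
\item[(iii)] A lemma on representations, which provides two suitable homoclinic orbits for every group that is not transitive.
\item[(iv)] An equivariant Sard lemma with polynomial bounds, in the spirit of Yomdin's quantitative transversality~\cite{YC} and of Field's determinacy theory~\cite{Field}. It is needed because the quartic invariants of a group may all be degenerate.
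\end{description}

The material is arranged as follows:
\begin{itemize}
\item Section~\ref{prelim} fixes the hypotheses and introduces the normal form and the discrete action.
\item Section~\ref{mainsec} states and proves the dichotomy.
\item Section~\ref{extra} gives the test on the quartic terms and applies it to the two symmetry groups studied in~\cite{COR}.
\item Section~\ref{appendix} contains the proofs of two technical lemmas.
\end{itemize}

\section{Preliminaries and setup}
\label{prelim}

We use the hypotheses of~\cite{COR} and assume that $V$ is the resonance space of the colliding eigenvalues. In the canonical coordinates of~\cite[Section 2]{COR}, $V=\C^n\times\C^n$ with variables $(q,p)$, and Hamilton's equations are $\dot q=\nabla_ph$, $\dot p=-\nabla_qh$, for the real inner product $\langle\cdot,\cdot\rangle$. We identify $G$ with its image in $U(n)$, acting diagonally. The function $J=\langle p,\ii q\rangle$ generates the scalar action of $S^1$. Put $\Gamma=G\times S^1$ and $\Gamma^0=G^0\times S^1$, where $G^0$ is the identity component.

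Up to reversing time, conjugating the complex structure and rescaling $\lambda$, the hypotheses on the smooth $G$--invariant family $h_\lambda$ read:
\begin{description}
\item[(H1)] $h_\lambda(0)=0$ and $\mathbf{d}h_\lambda(0)=0$ for all $\lambda$.
\item[(H2)] The quadratic part of $h_0$ is $\nu J+\frac12|p|^2$, with $\nu>0$.
\item[(H3)] $G$ acts irreducibly on $\C^n$.
\item[(H4)] The coefficient of $\lambda|q|^2$ in the $S^1$--average of $h_\lambda$ is $-\frac12$.
\end{description}
For fixed $G$ and $\nu$, let $\HH$ be the space of these families, with the $C^\infty$ topology. Jets are taken at the origin in the variables $(q,p,\lambda)$.

We call $G$ {\bfi transitive} if it is transitive on the projective space of $\C^n$. By the classification of transitive actions on spheres~\cite[7.13]{Besse}, this means that the image of $\Gamma^0$ is $U(n)$ or is conjugate to $Sp(n/2)\cdot U(1)$. A {\bfi fixed subspace} is the nonzero fixed point set in $\C^n$ of a subgroup of $\Gamma$.

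\medskip

\noindent\textbf{The normal form} Let $k\geq4$. The Poisson bracket with $\nu J+\frac12|p|^2$ is invertible on polynomials with zero $S^1$--average. The usual normalization therefore gives local $G$--equivariant symplectic maps $\Psi_\lambda$, fixing the origin, such that the $k$--jet $\hat h$ of $h_\lambda\circ\Psi_\lambda$ is $\Gamma$--invariant. The part of $\hat h$ of a given degree is the average of the corresponding part of $h$, plus a polynomial in the coefficients of lower degree. In particular the map $h\mapsto\hat h$ is continuous and open.

Give $q,p,\lambda$ the weights $1,2,2$. Then
\[
\hat h=\nu J+\tfrac12|p|^2-\tfrac12\lambda|q|^2+Q(q)+\text{terms of weight at least }5,
\]
where $Q$ is a $\Gamma$--invariant quartic form that depends only on the $4$--jet of $h$. The stable case is the open set $\HH_+\subset\HH$ defined by
\begin{description}
\item[(H5)] $Q(q)>0$ for $q\neq0$.
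\end{description}

\noindent\textbf{Rescaling} Let $\PP$ be the set of $\Gamma$--invariant polynomials on $V$ with $2$--jet $\frac12(|p|^2-|q|^2)$. We give it the $C^\infty$ topology on a large fixed ball, and we write
\[
K_Q=\tfrac12|p|^2-\tfrac12|q|^2+Q(q).
\]
Put $\lambda=\eps^2$, replace $(q,p)$ by $(\eps q,\eps^2p)$ and divide the Hamiltonian by $\eps^4$. The new time is $\eps$ times the old one. By Schur's Lemma the $\Gamma$--invariant quadratic forms are spanned by $|q|^2$, $|p|^2$, $\langle q,p\rangle$ and $J$. After a linear symplectic change and a change of time unit, both analytic in $\eps$ and trivial at $\eps=0$, the Hamiltonian becomes
\begin{equation}
\label{scaled}
H=\omega J+K+R,\qquad \omega\sim\nu/\eps,\qquad K=K_Q+O(\eps)\in\PP,\qquad R=O(\eps^{k-3}).
\end{equation}
The estimates hold with all derivatives. The polynomial $K$ depends analytically on $(\hat h,\eps)$. The remainder $R$ is invariant under $G$, but in general not under $S^1$.

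\medskip

\noindent\textbf{Passage near the origin} The action of a trajectory of $K$ is $\int(\langle p,\dot q\rangle-K)\,ds$. Fix a small $r>0$, let $K\in\PP$ be near $K_Q$, and let $|x|,|x'|\leq2r$. There are unique small solutions on $[0,\infty)$ and on $(-\infty,0]$ with $q(0)=x$. We denote their actions by $S^+(x)$ and $S^-(x)$, and we put
\[
\alpha^\pm(x)=\lim_{s\to\pm\infty}\ee^{|s|}q(s).
\]
These maps respect the $\Gamma$--action, and $S^\pm$ are analytic in $x$ and in the coefficients of $K$. The following version of the Shilnikov Lemma (compare~\cite{BN}) is proved in Section~\ref{proofpassage}.

\begin{lemma}
\label{passage}
For $t\geq1$ there is a unique small solution with $q(0)=x$ and $q(t)=x'$. Its action satisfies
\[
S_t(x,x')=S^+(x)+S^-(x')-2\ee^{-t}\langle\alpha^+(x),\alpha^-(x')\rangle+O(\ee^{-5t/4}),
\]
with three derivatives in $(x,x',t)$, uniformly in $K$. If $K$ is replaced by the time dependent Hamiltonian $K+R\circ\ee^{\ii\omega(s+s_0)}$, the derivatives of $S_t$ of orders one to three change by $O(\eps^{k-5})$.
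\end{lemma}

\noindent\textbf{The discrete action} Let $e$ be a critical point of $Q$ on the unit sphere with $Q(e)>0$. Then $K_Q$ has the homoclinic orbit
\[
q_e(t)=(2Q(e))^{-1/2}\sech(t)\,e.
\]
Its variational equation is
\begin{equation}
\label{variational}
v-\ddot v=\sech^2(t)\,B_ev,\qquad B_e=\frac{\mathbf{d}^2Q(e)}{2Q(e)}.
\end{equation}
The operator $B_e$ equals $6$ on $\R e$ and $2$ on the tangent space $T_e(\Gamma e)$. The scalar equation $v-\ddot v=b\sech^2(t)\,v$ has a nonzero decaying solution if and only if $b=\ell(\ell+1)$ for an integer $\ell\geq1$. That solution is unique up to a factor. It is $\sech$ for $\ell=1$ and $\sech\tanh$ for $\ell=2$.

Fix a compact $\Gamma$--invariant set $E$ of such points $e$. Under \textbf{(H5)} we take all of them. Shift time so that $|q_e|$ increases through $r$ at time $0$. Choose a small $\tau>0$, and then $l$ so large that $|q_e(l\tau)|<r$ for all $e\in E$. Put
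\[
Z=\{z=(x_0,\dots,x_l)\in(\C^n)^{l+1}\mid |x_0|=r\},\qquad z(e)=(q_e(0),q_e(\tau),\dots,q_e(l\tau)).
\]
Let $A(x,x')$ be the action of the short trajectory of $K$ that goes from $x$ to $x'$ in time $\tau$. Near $z(E)$ we define the analytic $\Gamma$--invariant function
\[
\GG_K(z)=S^-(x_0)+\sum_{j=0}^{l-1}A(x_j,x_{j+1})+S^+(x_l).
\]
It is the action of a {\bfi broken trajectory}, along which $q$ is continuous and $p$ may jump at the nodes $x_j$.

At a critical point of $\GG_K$ the only possible jump occurs at $x_0$, and it is parallel to $x_0$. The energy is zero on both sides of it, and $\langle\nabla_pK,x_0\rangle>0$ there, so this jump vanishes too. The critical points of $\GG_K$ are thus the homoclinic orbits of $K$ near the $q_e$. The kernel of the Hessian of $\GG_{K_Q}$ at $z(e)$ is the space of decaying solutions of~(\ref{variational}), modulo $\dot q_e$.

\begin{definition}
Let $z$ be a critical point of a function that is invariant under a compact group of isometries, and let $N_z$ be the normal space to its orbit. The {\bfi margin} of $z$ is the smallest of the following numbers: $1$, the nonzero singular values of the infinitesimal action $\xi\mapsto\xi z$, and the absolute values of the eigenvalues of the Hessian on $N_z$.
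\end{definition}

\noindent\textbf{Horseshoes} Let $\Sigma$ be the space of doubly infinite sequences of zeros and ones with no two consecutive ones. Its shift has entropy $\log\phi$, where $\phi=(1+\sqrt5)/2$.

\begin{definition}
A {\bfi horseshoe with return time at most $\mathcal{T}$} is a compact set $\Lambda$, invariant under the flow and under $G^0$, with the following properties.
\begin{description}
\item[(i)] It lies in one energy level and in the zero level of the momentum map of $G$.
\item[(ii)] It has a $G^0$--invariant cross section with return time at most $\mathcal{T}$. A continuous $G^0$--invariant map from this section onto $\Sigma$ semiconjugates the return map to the shift.
\item[(iii)] Every sequence of period $L$ is the itinerary of an RPO that closes up modulo $G^0$ after $L$ returns.
\end{description}
\end{definition}
By Abramov's formula the flow on $\Lambda$ has topological entropy at least $(\log\phi)/\mathcal{T}$. Moreover, $\Lambda$ contains at least $c\phi^L/L$ RPOs that are distinct modulo $G$ and have relative period at most $L\mathcal{T}$.

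\section{Hamiltonian Hopf bifurcation and horseshoes}
\label{mainsec}

\begin{theorem}
\label{main}
Let $G\subset U(n)$ be a compact irreducible group.
\begin{description}
\item[(i)] If $G$ is not transitive, then $\HH_+$ contains an open and dense set of families $h$ with the following property. There is an integer $k$ such that every family in $\HH$ with the same $k$--jet as $h$ has, for all sufficiently small $\lambda>0$, a horseshoe $\Lambda_\lambda$ within distance $C\sqrt\lambda$ of the origin, with return time at most $C|\log\lambda|/\sqrt\lambda$. In particular
\[
h_{\rm top}(\Lambda_\lambda)\geq\frac{c\sqrt\lambda}{|\log\lambda|},
\]
where $c,C>0$ do not depend on $\lambda$.
\item[(ii)] If $G$ is transitive, then every finite jet of a family in $\HH$ is the jet of a family in $\HH$ whose flows, for small $|\lambda|$, have zero entropy on all compact invariant sets in a fixed neighborhood of the origin.
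\end{description}
\end{theorem}

\begin{remark}
\normalfont
Part \textbf{(ii)} does not exclude chaos produced by terms beyond all orders, which already occurs for $n=1$. In part \textbf{(i)} no such terms can remove the horseshoe. We do not claim that the horseshoe is uniformly hyperbolic.\ \ \ $\blacklozenge$
\end{remark}

\begin{remark}
\normalfont
Only finitely many derivatives of $h$ enter the proof of \textbf{(i)}. Additional eigenvalues off the imaginary axis can therefore be removed by a center manifold reduction. Additional imaginary eigenvalues are not covered.\ \ \ $\blacklozenge$
\end{remark}

\noindent\textbf{Proof} We first show that two suitable homoclinic orbits of $K$ produce a horseshoe for $H$. We then construct such orbits, and finally we bound their margins for generic jets.

\medskip

\noindent\textbf{Gluing homoclinic orbits}

\begin{proposition}
\label{gluing}
Fix $h\in\HH$ and $k$, and let $\eps\to0$ along a sequence. For each $\eps$ let $z^0,z^1$ be critical points of $\GG_K$ that lie in different $\Gamma^0$--orbits and have margins at least $\sigma=\sigma(\eps)>0$. Suppose that $z^0\to z(e^0)$ and $z^1\to z(e^1)$, and that the function $\delta\mapsto\langle e^0,\delta e^1\rangle$ does not vanish identically on $\Gamma^0$. Let $\eta=\eta(\eps)>0$ satisfy
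\begin{equation}
\label{eta}
\eta\leq c\sigma^2,\qquad\eps^{k-5}\leq\eta^2,
\end{equation}
with a sufficiently small constant $c>0$. Assume one of the following:
\begin{description}
\item[(A)] The function $\langle e^0,\delta e^1\rangle$ attains its maximum on a Morse--Bott critical manifold in $\Gamma^0$.
\item[(B)] We have $\eta\leq\eps^9$, and for some $\zeta\in\mathfrak{g}$ independent of $\eps$ the elements $\kappa(u)=(\exp u\zeta,\ee^{\ii u})$, $u\in\R$, fix $z^0$.
\end{description}
Then for small $\eps$ the Hamiltonian~{\rm(\ref{scaled})} has a horseshoe in the level $H=-\eta$. It lies in a fixed ball and has return time at most $\log(1/\eta)+C$.
\end{proposition}

\noindent\textbf{Proof} Fix $w\in\Sigma$ of period $L$. All the constants below are independent of $w$, $L$, $\eps$, $\sigma$ and $\eta$.

\medskip

\noindent\emph{Step 1: the variational problem.} Multiplication by $\ee^{-\ii\omega s}$ turns a trajectory of $H$ into a trajectory of $K+R\circ\ee^{\ii\omega s}$ with the same action. A \emph{cell} is a broken trajectory of this rotating system that passes through $x_0,\dots,x_l,x'$ at the times $0,\tau,\dots,l\tau,l\tau+t$. Its action is
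\[
\sum_{j=0}^{l-1} A(x_j,x_{j+1})+S_t(x_l,x')+\rho(z,x',t).
\]
The function $\rho$ is $G$--invariant. By Lemma~\ref{passage} and~(\ref{eta}), its derivatives of orders one to three are $O(\eta^2)$.

Consider sequences $(z_j,t_j)$ with $t_{j+L}=t_j$ and $z_{j+L}=gz_j$, where $g\in G^0$ is one of the unknowns. Put
\[
x_j'=\ee^{-\ii\omega(l\tau+t_j)}x_0(z_{j+1}).
\]
The cells $(z_j,x'_j,t_j)$ then fit together into a broken trajectory of $H$. Let $F$ be the sum of their actions over one period, minus $\eta\sum_{j=1}^L t_j$.

At a critical point of $F$, variation of $t_j$ gives $H=-\eta$ on the last segment of each cell. Variation of the nodes $x_1,\dots,x_l$ shows that the cells are unbroken. Variation of $x_0$ shows that the jump of $p$ between two cells is parallel to $x_0$. Such a jump does not change $J$, and $K+R$ is strictly increasing in its direction, so it vanishes. We obtain an RPO of $H$. Variation of $g$ gives $\langle p,\xi q\rangle=0$ for all $\xi\in\mathfrak{g}$, so this RPO has zero momentum.

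\medskip

\noindent\emph{Step 2: elimination of the normal variables.} Put $T=\log(1/\eta)$ and write
\[
t_j=T+s_j,\qquad z_j=\gamma_j\exp_{z^{w_j}}(y_j),\qquad\gamma_j=(g_j,\ee^{\ii\theta_j})\in\Gamma^0,\qquad y_j\in N_{z^{w_j}}.
\]
The $s_j$ range over a large fixed interval. By the first condition in the definition of the margin, the map $(\gamma_j,y_j)\mapsto z_j$ is a submersion when $|y_j|$ is a small multiple of $\sigma$. It is therefore enough to find critical points in the new variables.

Let $\delta_j=\gamma_j^{-1}\ee^{-\ii\omega(l\tau+t_j)}\gamma_{j+1}\in\Gamma^0$. By $G$--invariance, $F$ depends only on $(y,\theta,\delta,s)$. Since $g$ is free, these $L$--periodic variables are subject only to the constraints
\begin{equation}
\label{constraint}
\theta_{j+1}=\theta_j+\omega(l\tau+T+s_j)+\vartheta(\delta_j)\pmod{2\pi},
\end{equation}
where $\vartheta$ denotes the angle of the $S^1$--component. We ignore the constraints for the rest of this step. By Lemma~\ref{passage},
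\[
F=\sum_j\Big(\GG_K\big(\exp_{z^{w_j}}y_j\big)+U_j(y_j,y_{j+1},\theta_j,\delta_j,s_j)-\eta t_j\Big),
\]
where the derivatives of $U_j$ of orders one to three are $O(\eta)$. At $y=0$ we have $U_j=-\eta\,a_j(\delta_j)\ee^{-s_j}$, up to a term whose derivatives are $O(\eta^{5/4})$. Here
\[
a_j(\delta)=2\big\langle\alpha^+(x_l(z^{w_j})),\,\delta\,\alpha^-(x_0(z^{w_{j+1}}))\big\rangle.
\]
As $\eps\to0$, the function $a_j$ converges to a positive multiple of $\langle e^{w_j},\delta e^{w_{j+1}}\rangle$.

The Hessians of $\GG_K$ on the normal spaces have inverses of norm at most $1/\sigma$. Hence $\partial_yF=0$ is a fixed point equation on the ball $\max_j|y_j|\leq C\eta/\sigma$, with Lipschitz constant $O(\eta/\sigma^2)$. It has a unique solution there. The derivative of this solution with respect to $(\theta,\delta,s)$ is $O(\eta/\sigma)$ as an operator between maximum norms.

Substitute this solution in $F$. The gradient of the resulting function is the partial gradient of $F$ in $(\theta,\delta,s)$. Together with its derivative, it differs from its value at $y=0$ by $O(\eta^2/\sigma)=O(\eta^{3/2})$. After dividing by $\eta$ and dropping a constant we are left with
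\begin{equation}
\label{reduced}
f(\theta,\delta,s)=\sum_j\big(-a_j(\delta_j)\ee^{-s_j}-s_j\big)+\RR(\theta,\delta,s).
\end{equation}
The gradient of $\RR$ in the maximum norm, and its Hessian in the associated operator norm, are $O(\eta^{1/4})$.

We need a critical point of $f$ on the manifold~(\ref{constraint}). The leading term has a maximum in $s_j$ and a minimum in $\delta_j$, and nothing is known about the dependence on $\theta$. We shall eliminate one of the first two variables and take a global extremum in all the remaining ones.

\medskip

\noindent\emph{Step 3A: the case} \textbf{(A)}. Replace each $a_j$ by its limit and absorb the difference in $\RR$. In this step, \emph{small} means $O(\eta^{1/4})+o(1)$. Each $a_j$ attains its maximum $a_j^*>0$ on a compact Morse--Bott manifold $M_j$. For $w_j\neq w_{j+1}$ this is the hypothesis. For $w_j=w_{j+1}$ it follows from the identity $\langle e,\delta e\rangle=1-\frac12|\delta e-e|^2$.

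Write $\delta_j=\bar\delta_j\exp v_j$, with $\bar\delta_j\in M_j$ and $v_j$ normal to $M_j$. Put $s_j=u_j-\vartheta(v_j)/\omega$, where $\vartheta(v_j)\in\R$ is the component of $v_j$ along the circle. The constraints become
\[
\theta_{j+1}=\theta_j+\omega(l\tau+T+u_j)+\vartheta(\bar\delta_j)\pmod{2\pi},
\]
and no longer involve $v$. By the Morse--Bott property and the contraction principle in the maximum norm, the equation $\partial_vf=0$ has a unique small solution. The resulting smooth function $\hat f(\theta,\bar\delta,u)$ satisfies
\begin{equation}
\label{slope}
\partial_{u_j}\hat f=a_j^*\ee^{-u_j}-1+\text{a small term},
\end{equation}
both on and off the constraint manifold.

Maximize $\hat f$ on the part of the constraint manifold where $|u_j-\log a_j^*|\leq1$ for all $j$. This set is compact, and it is nonempty because $\omega$ is large. Suppose that at a maximum some $u_j$ is an endpoint of its interval. Move it towards $\log a_j^*$ by a multiple of $2\pi/\omega$ lying between $\frac14$ and $\frac12$. This preserves the constraints, and by~(\ref{slope}) it increases $\hat f$. The maximum is therefore interior, and it is a critical point.

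\medskip

\noindent\emph{Step 3B: the case} \textbf{(B)}. For each $j$, at least one of $w_j$ and $w_{j+1}$ is zero. Put $\kappa_j=\kappa(-\omega(l\tau+T+s_j))$. Write $\delta_j=\kappa_j\bar\delta_j$ if $w_j=0$, and $\delta_j=\bar\delta_j\kappa_j$ otherwise. Since $\kappa_j$ fixes $z^0$, we have $a_j(\delta_j)=a_j(\bar\delta_j)$. The constraints now say that
\[
\bar\delta_j=\big(b_j,\ee^{\ii(\theta_{j+1}-\theta_j)}\big),\qquad b_j\in G^0,
\]
so the variables $(\theta,b,s)$ are free. In these variables the gradient and Hessian of $\RR$ are $O(\omega^2\eta^{1/4})=O(\eps^{1/4})$. Moreover, for any fixed $\theta$, the function $a_j$ attains its maximum over $\Gamma^0$ for a suitable $b_j$. Indeed, multiplication by $\kappa(u)$ on the appropriate side changes the $S^1$--component without changing $a_j$.

Choose a constant $a_*>0$ with $\max a_j\geq3a_*$ for all $j$. Choose a smooth nondecreasing function $\chi\geq a_*$ with $\chi(a)=a$ for $a\geq2a_*$, and replace $a_j$ by $\chi(a_j)$ in~(\ref{reduced}). By the contraction principle, $\partial_sf=0$ has a smooth solution $s_j=\log\chi(a_j)+O(\eps^{1/4})$. This leaves a function on the closed manifold $(S^1\times G^0)^L$ whose gradient differs from that of $-\sum_j\log\chi(a_j)$ by $O(\eps^{1/4})$ in the maximum norm.

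Take a global minimum of this function. Move one $b_j$ to a maximum point of $a_j$, along a path of bounded length in $G^0$. Minimality gives
\[
\log\chi(a_j)\geq\log\max a_j-O(\eps^{1/4}).
\]
Hence $a_j>2a_*$ for all $j$. The cutoff is inactive near the minimum, which is therefore a critical point of the original problem.

\medskip

\noindent\emph{Step 4: the horseshoe.} For every periodic $w\in\Sigma$ we have found an RPO whose $j$th cell satisfies
\[
\operatorname{dist}(z_j,\Gamma^0z^{w_j})\leq C\eta/\sigma,\qquad|t_j-T|\leq C.
\]
Let $\Lambda$ be the closure of the union of the $G^0$--translates of these orbits. By compactness, every orbit in $\Lambda$ is made of cells with the same bounds.

The margin condition shows that $\GG_K$ has no critical point $\exp_{z^0}y$ with $y\in N_{z^0}$ and $0<|y|\leq\sigma/C$. The orbits $\Gamma^0z^0$ and $\Gamma^0z^1$ are thus at distance at least $\sigma/C$. By~(\ref{eta}), the initial points of the cells of the two types form disjoint compact sets.

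These initial points are exactly the points of $\Lambda$ at which $|q|$ increases through $r$. Indeed, in the rotating frame a cell follows a translate of some $q_e$, passes near the origin, and leaves along the local unstable manifold. The initial points therefore form a cross section, with return time at most $T+C$. The itinerary map is continuous and its image contains the periodic sequences, so the image is all of $\Sigma$.\ \ \ $\blacktriangledown$

\medskip

\noindent\textbf{Homoclinic orbits in fixed subspaces} The next lemma allows the critical points of $Q$ to be arbitrarily degenerate.

\begin{lemma}
\label{LS}
Let $U$ be a fixed subspace and let $E'\subset E\cap U$ be compact. Suppose that, for $e\in E'$, the operator $B_e$ has no eigenvalue $\ell(\ell+1)$ with $\ell\geq2$ on $U\cap(\R e)^\perp$. Then for $K\in\PP$ near $K_Q$ there is a smooth function $f_K$, defined near $E'$ on the unit sphere of $U$, with the following properties.
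\begin{description}
\item[(i)] $f_K\to1/(3Q)$ as $K\to K_Q$.
\item[(ii)] Each critical point $e$ of $f_K$ gives a homoclinic orbit of $K$ in $U\times U$, for which $\int\sech^3(t)\,q(t)\,dt$ is a positive multiple of $e$. If $K\to K_Q$ and $e\to e_*\in E'$, this orbit converges to $q_{e_*}$.
\item[(iii)] The construction commutes with the action of $\Gamma$ and with restriction to smaller fixed subspaces.
\end{description}
\end{lemma}

\noindent\textbf{Proof} Consider the action functional on $H^1(\R,U\times U)$. Write $q=x\sech+v$, with $x\in U$ and $\int\sech^3v=0$. Since $\sech-\sech''=2\sech^3$, this decomposition is orthogonal in $H^1$. For $K=K_Q$, after eliminating $p=\dot q$, the action is
\[
\tfrac12\|q\|_{H^1}^2-\int Q(q)=\tfrac43\big(|x|^2-Q(x)\big)+O(\|v\|^2_{H^1}).
\]
Thus $v=0$ is critical in $v$ for every $x$. Let $x=(2Q(e))^{-1/2}e$ with $e\in E'$. By~(\ref{variational}) and the hypothesis, the kernel of the Hessian in $v$ is spanned by $x\sech\tanh$. We remove it by imposing the phase condition $\int\sech^3\tanh\,\langle v,x\rangle=0$.

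The Implicit Function Theorem, for maps from $H^1$ to $L^2$, now solves the equations for $(v,p)$ in terms of $x$ and $K$. This reduces the action to a function of $x$ that is $C^2$--close to $\frac43(|x|^2-Q(x))$. Its critical points are critical for the action on the hypersurface defined by the phase condition. That hypersurface is transverse to the time translations, so these points are homoclinic orbits. Let $f_K(e)$ be the nondegenerate local maximum of the reduced function along the ray through $e$. This gives \textbf{(i)} and \textbf{(ii)}, and \textbf{(iii)} follows from local uniqueness.\ \ \ $\blacktriangledown$

\medskip

Under \textbf{(H5)} the lemma always applies to the set of maximum points of $Q$ on the unit sphere of $U$, because there $B_e\leq2$ on $U\cap(\R e)^\perp$. The function $f_K$ has a local minimum near this set. We call the resulting homoclinic orbit a {\bfi ground state in $U$}.

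\medskip

\noindent\textbf{The role of transitivity} Fix a maximal torus $\mathbb{T}$ of $\Gamma^0$. All the weights of $\mathbb{T}$ on $\C^n$ restrict to the identity character of $S^1$. No weight is therefore a multiple of another, and the weight space of $\mu$ is the fixed subspace of $\ker\mu$.

\begin{lemma}
\label{group}
Suppose that $G$ is not transitive, and let $e$ be a unit vector. Then one of the following holds.
\begin{description}
\item[(a)] There is $\gamma\in\Gamma$ with $\gamma e\notin\Gamma^0e$ and $\langle e,\gamma e\rangle\neq0$.
\item[(b)] Some fixed subspace does not meet $\Gamma e$.
\item[(c)] All the weight spaces are complex lines that meet $\Gamma e$. For some two of them, their sum is a fixed subspace that meets $\Gamma e$ only in those two lines.
\end{description}
\end{lemma}

\noindent\textbf{Proof} Suppose that \textbf{(a)} and \textbf{(b)} fail. The group $\Gamma$ permutes the connected components of $\Gamma e$ transitively. If there is more than one, Jordan's theorem on transitive permutation groups gives an element that preserves none of them. An eigenspace of this element is a fixed subspace, because $\Gamma$ contains the scalars, and it does not meet $\Gamma e$. Hence $\Gamma e=\Gamma^0e$.

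Every weight space meets $\Gamma e$, so this orbit contains a highest weight vector. The orbit spans $\C^n$, and therefore $\C^n$ is irreducible under $\Gamma^0$. The norm of the momentum map of $\Gamma^0$ on $\C^n$ is constant on $\Gamma e$. At a unit weight vector it is the length of the weight, up to a fixed factor. All the weights thus have the same length. They are consequently conjugate under the Weyl group, and they have multiplicity one.

Let $\mu\neq\mu'$ be weights. A weight that is trivial on $\ker\mu\cap\ker\mu'$ is an integer combination of $\mu$ and $\mu'$, and its restriction to $S^1$ shows that it lies on the line through them. This line meets a sphere in at most two points. Hence the sum $U_{\mu\mu'}$ of the two weight spaces is a fixed subspace.

The image $X$ of $\Gamma e$ in projective space is the highest weight orbit, which is closed and invariant under the complexified torus. If $X$ contains a third point of the projective line of $U_{\mu\mu'}$, it contains that whole line. If this happened for all $\mu'\neq\mu$, the tangent space of $X$ at the weight line of $\mu$ would be the whole tangent space. Then $X$ would be open and $G$ would be transitive. This proves \textbf{(c)}.\ \ \ $\blacktriangledown$

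\medskip

On a plane as in \textbf{(c)}, invariance under $\mathbb{T}$ and the equality of the values of $Q$ on the two axes give
\begin{equation}
\label{plane}
Q=a(|q_1|^4+|q_2|^4)+2b|q_1|^2|q_2|^2.
\end{equation}
At $e=(1,1)/\sqrt2$, the eigenvalue of $B_e$ in the direction $(1,-1)$ is $(6a-2b)/(a+b)$. We call a positive $Q$ {\bfi admissible} if this number is not in $\{6,12,20,\dots\}$ for any of these finitely many planes. For $Q=|q|^4$ the number is $2$. The excluded quartics therefore lie in a locally finite union of hyperplanes, and the admissible ones are open and dense.

\begin{lemma}
\label{pair}
Suppose that $G$ is not transitive and that $Q$ is positive and admissible. Every sequence $K\to K_Q$ in $\PP$ has a subsequence along which $\GG_K$ has critical points $z^0\to z(e^0)$ and $z^1\to z(e^1)$, in different $\Gamma^0$--orbits, with $\langle e^0,e^1\rangle\neq0$. If $G$ is finite, then {\rm\textbf{(A)}} holds. If $\dim G>0$, then $z^0$ is fixed by a one--parameter group as in {\rm\textbf{(B)}}.
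\end{lemma}

\noindent\textbf{Proof} If $G$ is finite, let $z^0$ be a ground state in $\C^n$. If $\dim G>0$, some weight is nontrivial on a maximal torus of $G$. Let $z^0$ be a ground state in its weight space, and choose $\zeta$ so that $\exp u\zeta$ acts on that space as $\ee^{-\ii u}$. Along a subsequence $z^0\to z(e^0)$, and we apply Lemma~\ref{group} to $e^0$.

In case \textbf{(a)} take $z^1=\gamma z^0$. In case \textbf{(b)} take a ground state in the fixed subspace that misses $\Gamma e^0$.

In case \textbf{(c)} we have $\dim G>0$, and the weight spaces are lines. Every translate of $z^0$ therefore lies in a complex line that meets $\Gamma e^0$. By Lemma~\ref{LS}\,\textbf{(ii)}, it is enough to find a critical point of $f_K$ in the plane~(\ref{plane}) that is off the two axes. If $a\neq b$, the torus $|q_1|=|q_2|$ is the maximum set or the minimum set of $Q$ on the unit sphere of the plane. Admissibility allows us to apply Lemma~\ref{LS} to it, and $f_K$ has a local extremum nearby. If $a=b$, Lemma~\ref{LS} applies to the whole unit sphere of the plane. By \textbf{(iii)}, $f_K$ takes the same value on the two axes. It therefore attains its maximum or its minimum elsewhere.

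In cases \textbf{(b)} and \textbf{(c)} we have $z^1\notin\Gamma z^0$. Pass to a subsequence along which $z^1$ converges. By irreducibility, we can translate $z^1$ by a fixed element of $\Gamma$ so that $\langle e^0,e^1\rangle\neq0$.

Finally, if $G$ is finite then $\Gamma^0=S^1$, and $\langle e^0,\ee^{\ii\theta}e^1\rangle$ is a nonzero multiple of a shifted cosine. So \textbf{(A)} holds.\ \ \ $\blacktriangledown$

\medskip

\noindent\textbf{Generic jets} Let $\mathcal{A}_D$ be the space of $\Gamma$--invariant polynomials on $V$ whose terms have degrees between $4$ and $D$. The following lemma is proved in Section~\ref{proofsard}. It is essential that its constants do not depend on the degree of $K'$.

\begin{lemma}
\label{sard}
Let $Q_*$ be a positive invariant quartic, with critical set $E$ on the unit sphere. There are neighborhoods $\mathcal{N}$ of $z(E)$ in $Z$ and $\mathcal{U}$ of $K_{Q_*}$ in $\PP$, and constants $D,\beta,C$, with the following property. For every $K'\in\PP$ and $0<\varrho<1$, the set
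\[
\big\{P\in\mathcal{A}_D\;\big|\;K'+P\in\mathcal{U}\text{ and }\GG_{K'+P}\text{ has a critical point in }\mathcal{N}\text{ with margin}<\varrho^\beta/C\big\}
\]
has Lebesgue measure at most $C\varrho$.
\end{lemma}

We now prove part \textbf{(i)} of the theorem. Fix a positive $Q_*$, and take $\mathcal{N}$ compact and semialgebraic. Consider normal forms $\hat h$ of degree $k\geq D$, in an arbitrary bounded box, whose quartic $Q$ lies in a small neighborhood of $Q_*$. This neighborhood can be chosen independently of $k$, so that the points $z(e)$ associated with $Q$ are interior to $\mathcal{N}$ and $K\in\mathcal{U}$ for small $\eps$.

Write $\hat h=\hat h'+P$, where $P\in\mathcal{A}_D$ collects the terms of degrees $4$ to $D$ that do not contain $\lambda$. Then $K=K'+L_\eps P$, where $K'$ and the linear automorphism $L_\eps$ of $\mathcal{A}_D$ depend only on $\hat h'$ and $\eps$. The rescaling multiplies each monomial by a power of $\eps$, and the remaining changes are close to the identity. Hence $|\det L_\eps|\geq c\eps^{d_0}$, where $d_0$ depends only on $\mathcal{A}_D$.

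Fix an integer $m>\beta(d_0+1)$. Call $(\hat h,\eps)$ \emph{bad} if $\GG_K$ has a critical point in $\mathcal{N}$ with margin less than $\eps^m$. Apply Lemma~\ref{sard} with $\varrho=\eps^{d_0+1}$ and use Fubini's Theorem. For each small $\eps$, the set of bad $\hat h$ has measure $O(\eps)$. Since $m$ does not depend on $k$, we may now put
\[
M=2m+9,\qquad k=\max(D,2M+5).
\]

The set of bad pairs is globally subanalytic, that is, definable in the o--minimal structure $\R_{\rm an}$~\cite{vdDM}. Consequently each $\hat h$ is bad either for all small $\eps$ or for no small $\eps$. The normal forms of the first kind form a subanalytic set, which has measure zero by Fatou's Lemma. This set is therefore nowhere dense. Remove its closure, and remove the normal forms whose quartic is not admissible. The families with one of the remaining normal forms constitute an open set, defined by a condition on the $k$--jet. It is dense among the families with $Q$ near $Q_*$. The union of these sets over all $Q_*$ is open and dense in $\HH_+$.

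Let $h$ be one of these families, and let $\eps\to0$ along any sequence. Along a subsequence, Lemma~\ref{pair} provides $z^0$ and $z^1$, and their margins are at least $\sigma=\eps^m$. With $\eta=\eps^M$, the conditions~(\ref{eta}) hold and $\eta\leq\eps^9$. By Proposition~\ref{gluing}, for the small $\eps$ of this subsequence $H$ has a horseshoe in a fixed ball, with return time at most $(M+1)\log(1/\eps)$. Since the sequence was arbitrary, this is true for all small $\eps$. Undoing the rescaling gives \textbf{(i)}.

\medskip

\noindent\textbf{The transitive case} The family $\hat h\circ\Psi_\lambda^{-1}$, extended by a cutoff, has the same $k$--jet as $h$. It is thus enough to show that a $\Gamma^0$--invariant polynomial Hamiltonian has zero entropy on compact invariant sets.

Put $u=(|q|^2,|p|^2,\langle q,p\rangle)$. By classical invariant theory, the invariants of $U(n)$ are generated by $u$ and $J$. Those of $Sp(n/2)\cdot U(1)$ are generated by $u$, $J$ and $J_2^2+J_3^2$. Here $J_j=\langle p,I_jq\rangle$, and $\ii,I_2,I_3$ are the complex structures of the quaternionic structure. In both cases, the generators other than $u$ Poisson commute with all the generators, so they are conserved.

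The components of $u$ span a copy of $\mathfrak{sl}(2,\R)$. Hence each ergodic measure of the flow on $V/\Gamma^0$ is an invariant measure of a Hamiltonian flow on a coadjoint orbit of dimension at most two. In one degree of freedom every recurrent orbit is an equilibrium or is periodic. The flow on $V/\Gamma^0$ therefore has zero entropy on compact invariant sets.

The flow $\varphi^t$ commutes with $\Gamma^0$. Along a bounded orbit, $|\varphi^t(\gamma v)-\varphi^t(\gamma'v)|\leq C\|\gamma-\gamma'\|$ for all $t$, so the fibers of the quotient map carry no entropy. By Bowen's inequality~\cite[Theorem 17]{Bowen}, the entropy is at most that of the quotient plus the supremum of the entropies of the fibers. This proves \textbf{(ii)}.\ \ \ $\blacksquare$

\section{Horseshoes detected by the quartic terms}
\label{extra}

The order of the jet in Theorem~\ref{main} is not explicit. In many cases the $4$--jet is enough, and then neither \textbf{(H5)} nor the logarithm is needed.

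\subsection{An explicit criterion}

Call a critical point $e$ of $Q$ on the unit sphere {\bfi regular} if $Q(e)>0$ and, on the orthogonal complement of $\R e\oplus T_e(\Gamma e)$, no eigenvalue of $\frac12B_e$ is a triangular number $1,3,6,10,\dots$

\begin{theorem}
\label{quartic}
Let $h\in\HH$. Suppose that $Q$ has regular critical points $e^0$ and $e^1$ in different $\Gamma^0$--orbits, and that $\delta\mapsto\langle e^0,\delta e^1\rangle$ attains a positive maximum on a Morse--Bott critical manifold in $\Gamma^0$. Then for all small $\lambda>0$ there is a horseshoe $\Lambda_\lambda$, within distance $C\sqrt\lambda$ of the origin, with
\[
c\sqrt\lambda\leq h_{\rm top}(\Lambda_\lambda)\leq C\sqrt\lambda.
\]
\end{theorem}

\noindent\textbf{Proof} Take $E=\Gamma e^0\cup\Gamma e^1$ and $k=6$. By regularity, all the decaying solutions of~(\ref{variational}) come from time translation and from $\Gamma$. The points $z(e^0)$ and $z(e^1)$ therefore have positive margins. The Implicit Function Theorem in the normal slices continues them to critical points of $\GG_K$ with the same isotropy groups and with margins bounded below. Apply case \textbf{(A)} of Proposition~\ref{gluing} with a fixed small $\eta$. The return time is bounded in the rescaled variables, and this gives the lower bound.

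The vector field of $\omega J$ is linear and skew. The derivative of the flow of~(\ref{scaled}) therefore grows at most like $\ee^{C|t|}$, uniformly in $\eps$. This gives the upper bound.\ \ \ $\blacksquare$

\subsection{The case of $O(2)$ symmetry}

For the action of $O(2)$ on $\C^2$ studied in~\cite[Sections 4.1 and 4.2]{COR}, the group $\Gamma^0$ acts as the diagonal torus and $Q$ has the form~(\ref{plane}). Take the rotating wave $e^0=(1,0)$ and the standing wave $e^1=(1,1)/\sqrt2$. The relevant eigenvalues of $\frac12B_e$ are, respectively,
\[
\frac ba\qquad\text{and}\qquad\frac{3a-b}{a+b}.
\]
For $\delta=\operatorname{diag}(\ee^{\ii\psi_1},\ee^{\ii\psi_2})$ we have $\langle e^0,\delta e^1\rangle=(\cos\psi_1)/\sqrt2$, whose maximum is Morse--Bott. Theorem~\ref{quartic} thus applies whenever $a>0$, $a+b>0$, and neither quotient is a triangular number. The terms of higher order are arbitrary.

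\subsection{The case of $SO(3)$ symmetry}

Let $SO(3)$ act on the complex spherical harmonics of degree two, as in~\cite[Section 4.4]{COR}. In the standard orthonormal weight basis, with coordinates $q_{-2},\dots,q_2$, the general invariant quartic is
\[
Q=c_0|q|^4+c_1\big(F_0^2+|F_+|^2\big)+c_2\Big|\sum_m(-1)^mq_mq_{-m}\Big|^2,
\]
where
\[
F_0=\sum_mm|q_m|^2,\qquad F_+=\sum_m\sqrt{6-m(m+1)}\;\bar q_{m+1}q_m.
\]

Let $e^0$ and $e^1$ be the basis vectors of weights $2$ and $1$. They span fixed subspaces, so they are critical points, and $Q(e^0)=c_0+4c_1$, $Q(e^1)=c_0+c_1$. Expanding $Q$ to second order gives the relevant eigenvalues of $\frac12B_e$:
\begin{align*}
e^0:&\qquad\frac{c_0}{c_0+4c_1},\qquad\frac{c_0-2c_1}{c_0+4c_1},\qquad\frac{c_0-4c_1+2c_2}{c_0+4c_1};\\
e^1:&\qquad\frac{c_0+6c_1}{c_0+c_1},\qquad\frac{c_0-c_1+2c_2}{c_0+c_1},\qquad\frac{c_0-2c_1}{c_0+c_1}.
\end{align*}
In each row the last two numbers belong to $q_{-1}$ and $q_{-2}$. The first belongs to $q_0$ at $e^0$. At $e^1$ it belongs to the combination of $\bar q_2$ and $q_0$ that is normal to the orbit.

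Let $\psi$ be the middle Euler angle of the rotation in $\delta$. Then
\[
\langle e^0,\delta e^1\rangle=\tfrac12(1+\cos\psi)\sin\psi\cos\chi,
\]
where $\chi$ is the angle in $S^1$ plus an affine combination of the other two Euler angles. The maximum is attained at $\psi=\pi/3$, $\chi=0$, and it is Morse--Bott. Theorem~\ref{quartic} therefore applies on the whole cone $c_0+c_1>0$, $c_0+4c_1>0$, apart from the locally finite family of planes on which one of the six quotients is a triangular number.

\section{Appendix}
\label{appendix}

\subsection{Proof of Lemma~\ref{passage}}
\label{proofpassage}

The boundary value problem for $\dot q=p$, $\dot p=q$, with $q$ prescribed at the ends of $[0,t]$, has a Green operator that is bounded in the supremum norm uniformly in $t\geq1$. The nonlinear terms of the vector field are at least cubic. For small $r$, the contraction principle gives a unique small solution, and all its derivatives in $(x,x')$ are bounded uniformly in $t$. We have
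\begin{equation}
\label{HJ}
\partial_xS_t=-p(0),\qquad\partial_{x'}S_t=p(t),\qquad\partial_tS_t=-K(x',\partial_{x'}S_t).
\end{equation}
Hence all the derivatives of $S_t$ in $(x,x',t)$ are uniformly bounded.

Let $Y^+$ and $Y^-$ be the solutions on the two half lines with data $x$ and $x'$. Then
\[
Y^\pm(s)=\ee^{-|s|}(\alpha^\pm,\mp\alpha^\pm)+O(\ee^{-2|s|}).
\]
The sum $Y^+(s)+Y^-(s-t)$ satisfies the equations and the boundary conditions up to $O(\ee^{-t})$. It therefore differs from the true solution by $O(\ee^{-t})$. It follows that $S_t\to S^++S^-$ as $t\to\infty$. Evaluating the energy at $s=t/2$, we also get
\[
\partial_tS_t=-K=2\ee^{-t}\langle\alpha^+,\alpha^-\rangle+O(\ee^{-3t/2}).
\]
Integration from $t$ to $\infty$ gives the expansion, with a remainder that is $O(\ee^{-3t/2})$ in $C^0$. This remainder is bounded in $C^{18}$. By interpolation on unit intervals of $t$, it is $O(\ee^{-5t/4})$ in $C^3$.

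Now add the term $R\circ\ee^{\ii\omega(s+s_0)}$. The same contraction shows that the solution and its derivatives in $(x,x')$ change by $O(\eps^{k-3})$. The identities~(\ref{HJ}) remain true with the new Hamiltonian, evaluated at time $t$. They give the first derivative in $t$ without loss, and each further derivative in $t$ costs a factor $\omega$. The derivatives of orders one to three thus change by $O(\omega^2\eps^{k-3})=O(\eps^{k-5})$.\ \ \ $\blacksquare$

\subsection{Proof of Lemma~\ref{sard}}
\label{proofsard}

By compactness it suffices to work near the orbit of one point $z_*\in z(E)$. Write $K_*=K_{Q_*}$, and let $\Gamma_*$ be the isotropy group of $z_*$.

\medskip

\noindent\textbf{Reduction to the orbit space} Let $W\subset N_{z_*}$ be the kernel of the Hessian of $\GG_{K_*}$ on $N_{z_*}$. If $W=0$, the nearby critical points have margins bounded below and there is nothing to prove. Otherwise, Lyapunov--Schmidt reduction in the slice gives equivariant embeddings $x\mapsto z_K(x)$ of a ball of $W$ into $Z$, and $\Gamma_*$--invariant functions $g_K=\GG_K\circ z_K$. The critical orbits of $\GG_K$ near $\Gamma z_*$ correspond to those of $g_K$.

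Corresponding margins are comparable. Indeed, up to a linear map that is bounded together with its inverse, the Hessian of $\GG_K$ is the direct sum of three forms: the Hessian of $g_K$, a uniformly nondegenerate form, and the zero form on the directions of $\Gamma/\Gamma_*$. These last directions are uniformly transverse to the slice. It is therefore enough to treat $g_K$.

Let $\pi=(\pi_1,\dots,\pi_d)$ be a minimal set of homogeneous generators of the $\Gamma_*$--invariant polynomials on $W$. By the theorems of Schwarz~\cite{Schwarz} and Mather~\cite{Mather}, the map $\Phi\mapsto\Phi\circ\pi$, from $C^\infty(\R^d)$ to the smooth invariant functions, has a continuous linear right inverse. After a cutoff we can thus write $g_K=\Phi_K\circ\pi$ near $0$. The function $\Phi_K$, and its derivatives along any fixed finite dimensional space of perturbations of $K$, depend continuously on $K$ in the $C^\infty$ topology.

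\medskip

\noindent\textbf{Polynomial perturbations move all the invariants} We claim that, for some $D$, there are $P_1,\dots,P_d\in\mathcal{A}_D$ such that the map
\begin{equation}
\label{unfolding}
a\in\R^d\longmapsto\nabla\Phi_{K_*+\sum a_jP_j}(0)
\end{equation}
has invertible derivative at $a=0$.

The derivative of $g_K(x)$ at $K_*$ in the direction $P$ is $I_P(x)=-\int P\,dt$, where the integral is taken along the broken trajectory of $z_{K_*}(x)$. A solution of~(\ref{variational}) that decays at $-\infty$ is determined by its value at the first node. Also, $x_0(z_*)$ has isotropy group $\Gamma_*$. Hence $[\gamma,x]\mapsto\gamma\,x_0(z_{K_*}(x))$ embeds a neighborhood of the zero section of $\Gamma\times_{\Gamma_*}W$ in the sphere $|x_0|=r$. In this way each $\pi_j$, restricted to a neighborhood of $0$, extends to a smooth invariant function $\tilde\pi_j$ on that sphere.

Choose a smooth function $\chi$ supported in $(-2,-1)$ with integral one. On the local unstable manifold, define $\tilde P_j$ to be $-\chi(s)\tilde\pi_j(x_0)$ at the point reached at time $s$ by the solution with $q(0)=x_0$. Extend $\tilde P_j$ to a smooth invariant function supported close to this set. The other pieces of the broken trajectories avoid its support, because on them either $|q|$ is larger or $\langle q,p\rangle<0$. Thus $I_{\tilde P_j}=\pi_j$ near $0$.

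Approximate $\tilde P_j$ in $C^\infty$ by invariant polynomials $P_j$ with vanishing $2$--jet. The tails of the trajectories decay exponentially, together with their derivatives in $x$, so $I_{P_j}$ is $C^\infty$--close to $\pi_j$. Let $\mathfrak{m}$ be the maximal ideal of the ring of invariant formal power series on $W$. By minimality the $\pi_j$ form a basis of $\mathfrak{m}/\mathfrak{m}^2$, and classes in this quotient depend only on finite jets. The functions $I_{P_j}-I_{P_j}(0)$ therefore also form a basis. A kernel vector of the derivative of~(\ref{unfolding}) would give a combination of these functions lying in $\mathfrak{m}^2$. This proves the claim.

It follows that, for $K$ near $K_*$, the equation $\nabla\Phi_{K+\sum a_jP_j}(u)=\xi$ has a unique small solution $a=\mathbf{a}_K(u,\xi)$. It is defined on a fixed ball $\mathcal{B}$ centered at $(0,\nabla\Phi_{K_*}(0))$, and its derivative is uniformly bounded. Shrink $\mathcal{U}$ and the ball of $W$ so that all the pairs $(\pi(x),\nabla\Phi_K(\pi(x)))$ lie in $\mathcal{B}$, and so that $a$ is small whenever $K$ and $K+\sum a_jP_j$ both lie in $\mathcal{U}$. By Fubini's Theorem, it is enough to bound the measure of the exceptional $a$ for a fixed $K\in\mathcal{U}$.

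\medskip

\noindent\textbf{The measure estimate} The set $\pi(W)$ is a finite union of connected semialgebraic manifolds, the images of the orbit type strata. Let $Y$ be one of them, and let $u=\pi(x)\in Y$. The normal space to the orbit of $x$ splits as $W_1\oplus W_2$, where $W_1$ is fixed by the isotropy group of $x$ and $W_2$ has no fixed vectors. The differential $\mathbf{d}\pi(x)$ maps $W_1$ isomorphically onto $T_uY$ and vanishes on $W_2$.

The point $x$ is critical for $\Phi\circ\pi$ exactly when $\xi=\nabla\Phi(u)$ is normal to $Y$. In that case the Hessian is block diagonal. On $W_1$ it is the pullback of the Hessian $\mathsf{H}$ of $\Phi|_Y$. On $W_2$ it is $\sum\xi_j\mathbf{d}^2\pi_j(x)$. Put
\[
\mathcal{C}=\{(u,\xi)\in\mathcal{B}\mid u\in Y,\ \xi\perp T_uY\}.
\]
This is a bounded semialgebraic manifold of dimension $d$, so it has finite volume. Each critical point over $Y$ for the parameter $a$ gives a preimage of $a$ under $\mathbf{a}_K|_{\mathcal{C}}$. We discard two subsets of $\mathcal{C}$.

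\emph{First subset.} Suppose that $|\mathsf{H}v|<\varrho$ for a unit vector $v\in T_uY$. The derivative of $\mathbf{a}_K$ on a tangent vector $(v,\dot\xi)$ of $\mathcal{C}$ is a bounded matrix applied to $\dot\xi-\mathbf{d}^2\Phi\,v$. The component of this last vector tangent to $Y$ is $-\mathsf{H}v$. The normal component of $\dot\xi$ is arbitrary, and we choose it so that the normal component of $\dot\xi-\mathbf{d}^2\Phi\,v$ vanishes. Hence the Jacobian of $\mathbf{a}_K|_{\mathcal{C}}$ is $O(\varrho)$ at such points. By the area formula their image has measure $O(\varrho)$.

\emph{Second subset.} Let $\mu(u,\xi)$ be the smallest of the following numbers: $1$, the nonzero singular values of the infinitesimal action at $x$, the singular values of $\mathbf{d}\pi(x)|_{W_1}$, and the absolute values of the eigenvalues of $\sum\xi_j\mathbf{d}^2\pi_j(x)|_{W_2}$. This is a semialgebraic function on $\mathcal{C}$ that does not depend on $K$.

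Its zero set has dimension less than $d$. Indeed, the determinant of the last form is a polynomial in $\xi\perp T_uY$, and this polynomial is not identically zero. To see this, write the squared distance to the orbit of $x$, near that orbit, as a smooth function of $\pi$. The gradient $\xi$ of this function at $u$ is normal to $Y$ and makes the form positive definite.

Let $\Delta$ be a compact semialgebraic set of dimension less than $d$ that contains the frontier of $\mathcal{C}$ and the zeros and discontinuities of $\mu$. The \L ojasiewicz inequality~\cite[Section 2.6]{BCR} gives $\mu\geq c\operatorname{dist}(\cdot,\Delta)^{\beta'}$ for some $\beta'$. The $\varrho$--neighborhood of $\Delta$ is covered by $O(\varrho^{1-d})$ balls of radius $2\varrho$, and each of them meets $\mathcal{C}$ in volume $O(\varrho^d)$~\cite[Chapter 5]{YC}. The part of $\mathcal{C}$ in this neighborhood therefore has an image of measure $O(\varrho)$ under $\mathbf{a}_K$.

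Outside these two images, every critical point over $Y$ has margin at least $\varrho\mu^2\geq c\varrho^{1+2\beta'}$. There are finitely many strata $Y$, and finitely many points $z_*$ suffice, so the lemma follows.\ \ \ $\blacksquare$

\end{document}
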